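\documentclass[11pt,draftcls,onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\C}{{\sf C}}
\newcommand{\he}{\hat{h}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\tsnr}{{\text{\footnotesize SNR}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A Short Proof of the Discreteness of the Optimal Input for Training-Based Transmissions over Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, a short and self-contained proof is given of Gursoy's theorem that the capacity-achieving input of a pilot-assisted, peak-power-limited Rayleigh block fading channel has a magnitude with finitely many values. The proof uses only real variables. A change in the input magnitude is regarded as a shift of one noise sample, and the likelihood ratio of this shift is expanded in a power series. Existence of an optimal input, its isotropy, and the Kuhn-Tucker condition are then obtained from a single identity for relative entropy. No special functions, complex extensions, or continuity and differentiability properties of the mutual information functional are required. The optimal input is also shown to be unique.
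\end{abstract}

\section{Introduction}

Peak power limitations often force the optimal input of a continuous channel to be discrete. Smith \cite{Smith} discovered this for the scalar Gaussian channel. His method has three stages. First, the mutual information is shown to be weakly continuous and weakly differentiable, which gives an optimal input and a Kuhn-Tucker condition. Next, this condition is extended to the complex plane. Finally, the identity theorem is used to exclude an infinite support. Shamai and Bar-David \cite{Shamai} applied the method to the quadrature Gaussian channel, Abou-Faycal \emph{et al.} \cite{Abou} adapted it to Rayleigh fading under an average power constraint, and Gursoy \emph{et al.} \cite{Rician} treated Rician fading. Chan \emph{et al.} \cite{Chan} carried it out for conditionally Gaussian vector channels with bounded inputs. Zambianchi \emph{et al.} \cite{Zambianchi} gave sufficient conditions for real scalar channels, among which are two-sided bounds on the transition density and the uniform convergence of certain integrals in the complex domain.

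Another line of work counts the zeros of the Kuhn-Tucker function. Dytso \emph{et al.} \cite{Dytso} bounded the number of mass points for additive Gaussian channels by combining Karlin's oscillation theorem with complex analysis, and Favano \emph{et al.} \cite{Favano} obtained bounds for memoryless Rayleigh fading. Recently, Ugolini \cite{Ugolini} used total positivity to follow the support as the peak level varies. These studies give more than finiteness, but they concern channels whose output reduces to one real statistic. With a pilot there are two, the received pilot energy and the received data energy.

The training-based channel was studied by Gursoy \cite{Gursoy}, whose main structural result \cite[Theorem 6]{Gursoy} is that the optimal magnitude distribution has finitely many mass points. The proof conditions on the channel estimate and follows Smith's stages. Three appendices are needed: one expresses the mutual information through integrals of Bessel functions, one establishes weak continuity and the weak derivative, and one estimates the Bessel integrals at complex arguments. If the pilot observation is kept as a part of the output, as in \cite{Jindal}, the channel becomes conditionally Gaussian with zero mean, and \cite{Chan} is then the closest general treatment. That route replaces the Bessel functions by Gaussian densities, but it retains the three stages.

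The contributions of this paper are as follows:
\begin{itemize}
\item We remove the complex extension. When the fading coefficient is not integrated out, the input magnitude enters only through the exponential of a quadratic polynomial. One elementary inequality then gives a convergent Taylor series at every real point.
\item We remove the study of the mutual information as a functional. One identity gives existence and isotropy in a single line, and the Kuhn-Tucker condition in a few more.
\item We obtain the theorem for all block lengths $m \ge 2$ and all power levels. We also prove the uniqueness of the optimal input, which is not established in \cite{Gursoy}.
\end{itemize}

The individual tools are classical. The last step, that the zeros of an analytic function are isolated, is Smith's. The identity is due to Tops{\o}e \cite{Topsoe}, and its use with a small perturbation of the input is the standard proof of the saddle-point property of capacity (see Kemperman \cite{Kemperman} and \cite[Ch.~5]{PW}). Optimality of isotropic inputs in block fading goes back to Marzetta and Hochwald \cite{Marzetta}. The expansion of a Gaussian shift is the generating function of the Hermite polynomials, which is familiar for additive channels. Here it is applied to a shift by the random fading coefficient. No result of the cited papers is assumed.

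Section \ref{sec:model} introduces the channel, and Section \ref{sec:training} puts the training scheme in a convenient form. Section \ref{sec:peak} contains the proof, and Section \ref{sec:conclusion} concludes the paper. Uniqueness, which the main proof does not use, is treated in the Appendix.

\section{Channel Model} \label{sec:model}

A block of $m \ge 2$ symbols is received as
\begin{gather}
\y = h\x + \n,
\end{gather}
where $h \sim \CN(0,\gamma^2)$, $\n \sim \CN(\mathbf{0},N_0\I)$, and $\x \in \mathbb{C}^m$ are independent. We write $\tsnr = \gamma^2P/N_0$ for a given power level $P>0$. Logarithms are natural, and $D(\cdot\|\cdot)$ denotes relative entropy.

\section{Training-Based Transmission and Reception} \label{sec:training}

Fix $\delta \in (0,1)$ and split the block as $\x = (x_t,\x_d)$ and $\y = (y_t,\y_d)$. The pilot $x_t$ is a known symbol with $|x_t|^2 = \delta mP$, and the data vector obeys $\|\x_d\|^2 \le (1-\delta)mP$ almost surely. The minimum mean-square error estimate of $h$ is $\he = \gamma^2x_t^*y_t/(\gamma^2|x_t|^2+N_0)$. The problem posed in \cite{Gursoy} is
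\begin{gather} \label{eq:problem}
C_\delta = \sup_{\x_d} \frac{1}{m}\, I(\x_d;\y_d|\he).
\end{gather}
Since $\he$ is a nonzero multiple of $y_t$, and $y_t$ is independent of $\x_d$, we have
\begin{gather} \label{eq:joint}
I(\x_d;\y_d|\he) = I(\x_d;\y_d|y_t) = I(\x_d;\y).
\end{gather}
Hence, the estimate can be dropped. After a rescaling and a phase rotation of $y_t$, the channel reads
\begin{gather} \label{eq:normalized}
\y = h\,(b,\bu) + \n, \qquad h \sim \CN(0,1), \quad \n \sim \CN(\mathbf{0},\I), \quad \|\bu\| \le A,
\end{gather}
where $\bu = \gamma\x_d/\sqrt{N_0}$, $b^2 = \delta m\,\tsnr$, and $A^2 = (1-\delta)m\,\tsnr$. Only $A,b>0$ will matter.

An \emph{input} is a distribution $\nu$ of $\bu$ on the ball $\|\bu\| \le A$ in $\mathbb{C}^{m-1}$. We write $I(\nu) = I(\bu;\y)$, and we call $\nu$ \emph{optimal} if it attains $\C = \sup_\nu I(\nu) = mC_\delta$. An input is \emph{isotropic} if $\bu = \|\bu\|\bv$, where $\bv$ is uniform on the unit sphere and independent of $\|\bu\|$.

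\section{The Optimal Input in the Presence of Peak Power Limitations} \label{sec:peak}

\subsection{Peak Power Constraint on the Block}

We take densities with respect to $\pi^{-m}$ times Lebesgue measure. Given any $\bu \in \mathbb{C}^{m-1}$, the output in (\ref{eq:normalized}) is Gaussian with zero mean. Its covariance $\mathbf{\Sigma}$ has one eigenvalue $1+b^2+\|\bu\|^2$, and the others are equal to $1$. Its density is $f_\bu(\y) = e^{-\y^\dagger\mathbf{\Sigma}^{-1}\y}/\det\mathbf{\Sigma}$. With $S = 1+b^2+A^2$, it follows that $S^{-1}e^{-\|\y\|^2} \le f_\bu(\y) \le e^{-\|\y\|^2/S}$ whenever $\|\bu\| \le A$. Therefore, the output density $f_\nu = \int f_\bu\, d\nu(\bu)$ of every input satisfies
\begin{gather} \label{eq:bounds}
\frac{\|\y\|^2}{S} \le -\log f_\nu(\y) \le \|\y\|^2 + \log S.
\end{gather}
In particular, all the relative entropies below are finite.

Let $\be = (1,0,\ldots,0) \in \mathbb{C}^{m-1}$ and $\x_r = (b,r\be)$. For an isotropic input $\mu$ and \emph{every} real $r$, define
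\begin{gather} \label{eq:d}
d_\mu(r) = D(f_{r\be}\|f_\mu) = E\{-\log f_\mu(h\x_r+\n)\} - \log(1+b^2+r^2) - m.
\end{gather}
Applying a unitary matrix $\Phi$ to $\y_d$ takes $f_\bu$ to $f_{\Phi\bu}$ and leaves $f_\mu$ unchanged. Thus, $D(f_\bu\|f_\mu) = d_\mu(\|\bu\|)$. Now let $\nu$ be any input, isotropic or not. Averaging $\log(f_\bu/f_\nu) = \log(f_\bu/f_\mu) - \log(f_\nu/f_\mu)$ over $(\bu,\y)$ gives Tops{\o}e's identity
\begin{gather} \label{eq:identity}
I(\nu) = E_\nu\{d_\mu(\|\bu\|)\} - D(f_\nu\|f_\mu) \le E_\nu\{d_\mu(\|\bu\|)\}, \quad \text{with equality if } \nu = \mu.
\end{gather}
The following lemma contains all the analysis that we need.

\begin{lemma} \label{lemma:analytic}
For every isotropic input $\mu$, the function $d_\mu$ is real analytic on $\mathbb{R}$, and $d_\mu(r) \to \infty$ as $r \to \infty$.
\end{lemma}

\emph{Proof}: Put $\psi = -\log f_\mu$ and $\Psi(r) = E\{\psi(h\x_r+\n)\}$. Changing $r$ to $r+t$ amounts to replacing the second noise sample $n_2$ by $n_2+th$. Given $h$, this multiplies the density of that sample at a point $w$ by $\exp(|w|^2-|w-th|^2)$. Hence,
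\begin{gather} \label{eq:shift}
\Psi(r+t) = E\left\{\psi(h\x_r+\n)\; e^{2t\,\Re(h^*n_2)}\; e^{-t^2|h|^2}\right\}.
\end{gather}
Expand the two exponentials in powers of $t$ and multiply the series. For $|t| \le 1/2$, the absolute values of the terms add up to at most
\begin{gather} \label{eq:majorant}
e^{|h||n_2| + \frac{1}{4}|h|^2} \le e^{\frac{3}{4}(|h|^2+|n_2|^2)}.
\end{gather}
The density of $(h,\n)$ is proportional to $e^{-|h|^2-\|\n\|^2}$, and $\psi$ grows at most quadratically by (\ref{eq:bounds}). So the product of (\ref{eq:majorant}) and $|\psi(h\x_r+\n)|$ has a finite expectation. By Fubini's theorem, $\Psi(r+t)$ is a convergent power series in $t$ for $|t| \le 1/2$. Since $r$ is arbitrary and $\log(1+b^2+r^2)$ is real analytic, so is $d_\mu$. Finally, the lower bound in (\ref{eq:bounds}) gives
\begin{gather}
d_\mu(r) \ge \frac{m+b^2+r^2}{S} - \log(1+b^2+r^2) - m,
\end{gather}
which tends to infinity. \hfill $\square$

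Next, we apply (\ref{eq:identity}) three times to construct an optimal input and to locate the magnitudes that optimal inputs can use.

\begin{theorem} \label{theo:kt}
There is an optimal input $\mu$ that is isotropic, and it satisfies $d_\mu(r) \le \C$ for $0 \le r \le A$. Under every optimal input, $d_\mu(\|\bu\|) = \C$ almost surely.
\end{theorem}

\emph{Proof}: Choose inputs $\nu_k$ with $I(\nu_k) \to \C$. By Helly's selection theorem, we may assume that the distributions of $\|\bu\|$ under $\nu_k$ converge weakly to a distribution on $[0,A]$. Let $\mu$ be the isotropic input with this magnitude distribution. Since $d_\mu$ is continuous, (\ref{eq:identity}) gives
\begin{gather}
\C = \lim_{k \to \infty} I(\nu_k) \le \lim_{k \to \infty} E_{\nu_k}\{d_\mu(\|\bu\|)\} = E_\mu\{d_\mu(\|\bu\|)\} = I(\mu).
\end{gather}
Hence, $\C$ is finite and $\mu$ is optimal.

Fix $r \in [0,A]$, and let $\sigma$ be the isotropic input with $\|\bu\| = r$. For $0<\epsilon<1$, put $\mu_\epsilon = (1-\epsilon)\mu+\epsilon\sigma$. Then
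\begin{align}
\C \ge I(\mu_\epsilon) &= (1-\epsilon)\,E_\mu\{d_{\mu_\epsilon}(\|\bu\|)\} + \epsilon\, d_{\mu_\epsilon}(r) \label{eq:mix1} \\
&\ge (1-\epsilon)\,\C + \epsilon\, d_{\mu_\epsilon}(r). \label{eq:mix2}
\end{align}
Here, (\ref{eq:mix1}) is the equality case of (\ref{eq:identity}), and (\ref{eq:mix2}) is its inequality together with $I(\mu) = \C$. Thus, $d_{\mu_\epsilon}(r) \le \C$. As $\epsilon \to 0$, the nonnegative functions $-\log f_{\mu_\epsilon}$ converge pointwise to $-\log f_\mu$. Fatou's lemma in (\ref{eq:d}) therefore yields $d_\mu(r) \le \C$.

Finally, if $\nu$ is optimal, then
\begin{gather} \label{eq:tight}
\C = I(\nu) \le E_\nu\{d_\mu(\|\bu\|)\} \le \C.
\end{gather}
Since $d_\mu \le \C$ on $[0,A]$, this forces $d_\mu(\|\bu\|) = \C$ almost surely. \hfill $\square$

The main theorem is now immediate.

\begin{theorem}[{\cite[Theorem 6]{Gursoy}}] \label{theo:main}
For every $m \ge 2$, $\tsnr>0$, and $\delta \in (0,1)$, the supremum in (\ref{eq:problem}) is attained by an isotropic input. Under every input that attains it, the magnitude $\|\x_d\|$ is discrete with a finite number of mass points.
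\end{theorem}

\emph{Proof}: Take $\mu$ from Theorem \ref{theo:kt}. By Lemma \ref{lemma:analytic}, $d_\mu-\C$ is real analytic on $\mathbb{R}$ and is not identically zero. The zeros of such a function have no accumulation point in $\mathbb{R}$ \cite[Ch.~1]{Krantz}, so only finitely many lie in $[0,A]$. By Theorem \ref{theo:kt}, under every optimal input, $\|\bu\| = \gamma\|\x_d\|/\sqrt{N_0}$ is almost surely one of them. \hfill $\square$

The variable optimized in \cite{Gursoy} is $\|\bu\|/\sqrt{1+b^2}$, over isotropic inputs. Since isotropic inputs attain $\C$, every maximizer of that problem is covered by Theorem \ref{theo:main}. Note that the origin plays no special role above. In contrast, the complex region in \cite[Appendix C]{Gursoy} has a vertex at the origin, so that a further argument is needed there to exclude mass points accumulating at zero.

The chain (\ref{eq:tight}) also shows that there is only one optimal input.

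\begin{theorem} \label{theo:unique}
The optimal input is unique. In particular, it is isotropic.
\end{theorem}

\emph{Proof}: See the Appendix.

The Kuhn-Tucker characterization of \cite[Theorem 5]{Gursoy} is recovered as well: an isotropic input $\mu$ is optimal if and only if $d_\mu(r) \le \C$ on $[0,A]$, with equality on the support of $\|\bu\|$. Necessity follows from Theorems \ref{theo:kt} and \ref{theo:unique} and the continuity of $d_\mu$. Sufficiency follows from $I(\mu) = E_\mu\{d_\mu(\|\bu\|)\}$.

\subsection{Ideal Interleaving and Per-symbol Peak Power Constraints}

In the interleaved system of \cite{Gursoy}, a scalar data symbol with $|x_d|^2 \le P$ is received together with an estimate formed from a vector $\x_t$ of $l \ge 1$ pilots, each of power $P$. The estimate is a nonzero multiple of $\x_t^\dagger\y_t/\|\x_t\|$, which equals $h\sqrt{lP}$ plus independent $\CN(0,N_0)$ noise. Hence, the channel is (\ref{eq:normalized}) with $m=2$, $b^2 = l\,\tsnr$, and $A^2 = \tsnr$. Since the proofs hold for all $A,b>0$, the optimal input is unique, and it has a uniform phase and finitely many magnitudes. This includes \cite[Theorem 8]{Gursoy}.

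\section{Conclusion} \label{sec:conclusion}

We have given a short real-variable proof that the optimal input of the peak-limited training-based Rayleigh channel lies on finitely many spheres, and we have shown that this input is unique. The argument rests on the bounds (\ref{eq:bounds}), the identity (\ref{eq:identity}), and the shift formula (\ref{eq:shift}). Like the original proof, it gives no explicit bound on the number of spheres.

\appendix[Proof of Theorem \ref{theo:unique}]

Let $\mu$ be as in Theorem \ref{theo:kt}, and let $\nu$ be optimal. Equality in (\ref{eq:tight}) and the identity (\ref{eq:identity}) give $D(f_\nu\|f_\mu) = 0$. So $\y$ has the same distribution under both inputs.\footnote{Uniqueness up to equivalence of input measures is known for general fading channels with partial side information \cite{Fozunbal}. The remaining lines use the pilot to identify the input itself.} The noise $\n$ is independent of $(hb,h\bu)$, and its characteristic function has no zeros. Therefore, $(hb,h\bu)$ also has the same distribution under both inputs. Since $hb \ne 0$ almost surely, $\bu = b\,(h\bu)/(hb)$ is a fixed function of this vector. Hence, $\nu = \mu$. \hfill $\square$

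\end{document}
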